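# Threshold correlations with a logarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(n)$ be the least proportion of the circle on which $n$ integer dilates of a cosine, or of a similar wave, all exceed a threshold or all lie below its negative. When the threshold radius is $1/\ell$ for an integer $\ell\ge4$, the quantity $\ell^nF(n)$ was known to lie between $4$ and a power of $n$. For every $\ell\ge5$ we replace that power by $(\log n)^{\gamma_\ell}$ with $\gamma_\ell\le1$. For $\ell=4$, the sign-correlation problem, we lower the exponent from $\log_2(3/2)\approx0.585$ to $\log_4(9/5)\approx0.424$. For the other radii we improve both bounds on the exponential rate. In particular, the rate equals the radius only when the radius is the reciprocal of an integer.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure $\mu$ and distance to zero $\|\cdot\|$. Let $f$ be continuous, even, $1$-periodic and strictly decreasing on $[0,1/2]$, with $f(0)=1$ and $f(t+1/2)=-f(t)$. For $0\le\alpha<1$, define $\rho\in(0,1/4]$ by $f(\rho)=\alpha$. Then $f(t)>\alpha$ means $\|t\|<\rho$, and $f(t)<-\alpha$ means $\|t-1/2\|<\rho$.

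For a finite set $A$ of nonzero integers, put
$$B(A)=\{t:\|at\|<\rho\ \ \forall a\in A\},\qquad B^-(A)=\{t:\|at-\tfrac12\|<\rho\ \ \forall a\in A\}.$$
The threshold correlation $F_\alpha(n)$ of Giannitsi and Madrid [GM] is
$$F(n)=\inf\{\mu(B(A)\cup B^-(A)):A\subset\mathbb N,\ |A|=n\}.$$
It depends on $f$ and $\alpha$ only through $x=1/\rho\ge4$.

### Previous results

By [GM, Theorem 1.2], $F(n)\ge4x^{-n}$, the limit
$$R(x)=\lim_{n\to\infty}F(n)^{-1/n}$$
exists, and $\lfloor x\rfloor\le R(x)\le x$. When $x=\ell$ is an integer, the same theorem gives
$$F(n)\le C_\ell\,n^{\log_2\frac{\ell-1}{\ell-2}}\,\ell^{-n}.\tag{1}$$
For $\ell=4$, Zang, Zhao, Zhao and Zhou [ZZZZ, Theorem 1.3] independently proved
$$4^{1-n}\le F(n)\le16\,n^{\log_2(3/2)}4^{-n}.$$
Both upper bounds iterate a cyclic construction of Polak and Schrijver [P, Theorem 9.3.3]. To our knowledge, these are the best previous asymptotic bounds.

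### New results

For $\ell\ge5$ with $\ell\ne6$, let $s(m)$ be the number of integers in $[m,\ell-1]$ coprime to $\ell$, and set
$$\gamma_\ell=\min\left\{\frac{\log\frac m{m-1}}{\log s(m)}:\ 2\le m\le\ell-2,\ \gcd(m,\ell)=1\right\}.$$
Set $\gamma_6=1$. For $\ell\neq 6$, the least $m>\ell/2$ coprime to $\ell$ has $s(m)=\varphi(\ell)/2\ge2$, where $\varphi$ is Euler's function. Hence $\gamma_\ell\le\log_2(3/2)$ for $\ell\ne6$, and $\gamma_\ell=O(1/(\ell\log\ell))$.

**Theorem 1.** Let $x=\ell$ be an integer and let $n\ge2$.

(a) If $\ell\ge5$, then $F(n)\le C_\ell\,(\log n)^{\gamma_\ell}\,\ell^{-n}$.

(b) If $\ell=4$, then $F(n)\le C\,n^{\log_4(9/5)}\,4^{-n}$.

This improves (1) by a power of $n$ for every $\ell$. For $\ell\ge5$ it shows that the polynomial loss comes from the earlier construction and not from the problem, a point left open in [GM, Section 6].

For a finite set $G\subset\mathbb T^d$, let $\Delta(G)$ be the least sup-norm distance between distinct points. Let $\Theta(x)$ be the supremum of $|G|^{1/d}$ over all $d$ and all $G$ with $\Delta(G)\ge1/x$. This is the Shannon capacity of the circle graph. Let $\Theta_{\rm grp}(x)$ be the same supremum over subgroups, as in [BPZ].

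**Theorem 2.**

(a) Let $\ell<x<\ell+1$, where $\ell\ge4$ is an integer. Then $F(n)\ge U(x)^{-n}$ for all $n$, where
$$U(x)=x-\frac x2\left(\frac{x^2}{\ell^2}-1\right)\left(1-\frac{x^2}{(\ell+1)^2}\right)<x.$$
Hence $R(x)=x$ if and only if $x$ is an integer.

(b) For every $x\ge4$,
$$\sup_{y<x}\Theta_{\rm grp}(y)\le R(x)\le\Theta(x).$$
Moreover, $x-R(x)\to0$ as $x\to\infty$.

(c) For integers $\ell\ge5$ and $0<\varepsilon\le1/2$,
$$R(\ell-\varepsilon)\ge\ell-C_\ell\,(\log(1/\varepsilon))^{-(\ell-2)}.$$
The same lower bound holds for $\Theta(\ell-\varepsilon)$ for every $\ell\ge4$.

For comparison with (c), the Polak–Schrijver construction gives $\Theta(\ell-\varepsilon)\ge\ell-O_\ell(1/\log(1/\varepsilon))$. As an example of (a) and (b), the family in [BPZ] contains a subgroup of $\mathbb T^3$ of order $81$ with $\Delta\ge2/9$. So $4.32<R(4.6)<4.49$, where previously $4\le R(4.6)\le4.6$.

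### Method

We keep the iteration scheme of [GM] and [ZZZZ]: dilate a good frequency set, then add frequencies that remove the new components of $B(A)$. Each step costs a constant factor. Their step roughly doubles the number of frequencies. For $\ell\ge5$, ours passes from $k$ frequencies to a constant times $k^s$, with $s\ge2$. Its frequencies come from a Markov chain whose hitting probabilities are multiples of $1/\ell$. For $\ell=4$, our step roughly quadruples the number of frequencies at cost $9/5$, whereas two of the earlier steps cost $9/4$.

## 2. Reduction to amplifiers

Let $b(n)$ and $r(n)$ be the infima of $\mu(B(A))$ and of $\sup_{t\in B(A)}\|t\|$, respectively, over sets $A$ of at most $n$ nonzero integers. The signs of the frequencies do not affect $B(A)$.

If $t$ and $2t$ both lie in $(1/4,3/4)$ modulo $1$, then $t\in(1/4,3/8)\cup(5/8,3/4)$, and $3t$ does not lie in $(1/4,3/4)$. So $B^-(\{1,2,3\})=\varnothing$, as observed in [GM]. Adjoining $1,2,3$ to a set and padding it with arbitrary frequencies gives
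$$b(n)\le F(n),\qquad F(n+3)\le b(n)\le2r(n).\tag{2}$$
In particular, $R(x)=\lim b(n)^{-1/n}$.

Since $\|2t\|=2\|t\|$ whenever $\|t\|<1/4$,
$$t\in B(\{1,2,4,\dots,2^{n-1}\})\ \Longrightarrow\ \|t\|<2^{-n-1}.\qquad\text{Hence } r(n)<2^{-n}.\tag{3}$$

In the rest of this section and in Sections 3–5, $\rho=1/\ell$. Put $g(n)=\ell^nr(n)$. By (2), Theorem 1 follows from the corresponding bounds on $g$.

**Definition.** Let $q\in\mathbb N$ and $\delta>0$. A *$(d,q,\delta)$-amplifier* is a set $D$ of at most $d$ nonzero integers such that
$$t\in B(D)\ \text{ and }\ \|qt\|<\delta\quad\Longrightarrow\quad\|t\|\le\|qt\|/q.$$

**Lemma 3.** If a $(d,q,\delta)$-amplifier exists and $r(k)<\delta$, then $g(k+d)\le(\ell^d/q)\,g(k)$.

*Proof.* Let $r(k)<\epsilon<\delta$. Choose $A$ with $|A|\le k$ such that $\|t\|\le\epsilon$ on $B(A)$. If $t\in B(D\cup qA)$, then $\|qt\|\le\epsilon$, so $\|t\|\le\epsilon/q$. Thus $r(k+d)\le\epsilon/q$. Let $\epsilon\downarrow r(k)$. ∎

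## 3. Amplifiers from positivity

Let $C=(c_{ji})$ be a strictly lower triangular $d\times d$ integer matrix. Let $e_0,\dots,e_d$ be the standard basis of $\mathbb R^{d+1}$, and write $u(i)$ for the $i$th coordinate of a vector $u$. Define recursively
$$u_j=e_0-\sum_{i<j}c_{ji}v_i,\qquad v_j=\frac{u_j-e_j}{\ell}\quad(1\le j\le d),\qquad z=e_0-\sum_{j=1}^dv_j.\tag{4}$$
By induction, $u_j$ is supported on $\{0,\dots,j-1\}$. The coordinates of $u_j$ and of $z$ sum to $1$, and those of $v_j$ sum to $0$. The vectors $e_0,v_1,\dots,v_d$ form a basis. Inequalities between vectors are meant coordinatewise.

**Proposition 4.** Let $\kappa,\delta>0$. Suppose that

1. $u_j\ge0$ for all $j$;
2. $z(0)\ge\kappa$, and $z(j)\ge\delta$ for $1\le j\le d$;
3. $\gcd(c_{j,j-1},\ell)=1$ for $2\le j\le d$.

Then there is a $(d,q,\delta)$-amplifier with $q\ge\kappa\ell^d$.

*Proof.* Put $a_j=\ell^dv_j(0)$ and $q=\ell^dz(0)\ge\kappa\ell^d$. By (4),
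$$\ell a_j=\ell^d-\sum_{i<j}c_{ji}a_i,\qquad q=\ell^d-\sum_ja_j.\tag{5}$$
Write $a_j=\ell^{d-j}p_j$. Then $p_j=\ell^{j-1}-\sum_{i<j}c_{ji}\ell^{j-1-i}p_i$. So the $p_j$ are integers, $p_1=1$, and $p_j\equiv-c_{j,j-1}p_{j-1}\pmod\ell$ for $j\ge2$. By condition 3, every $p_j$ is coprime to $\ell$. Hence the $a_j$ are nonzero integers, $q$ is an integer, and $\gcd(a_d,\ell)=1$.

Let $D=\{a_1,\dots,a_d\}$, and suppose that $t\in B(D)$ and $\|qt\|<\delta$. Choose real representatives $X_j\in(-1/\ell,1/\ell)$ of $a_jt$ and $Y\in[0,1)$ of $\ell^dt$. Let $\phi$ be the linear functional on $\mathbb R^{d+1}$ with $\phi(e_0)=Y$ and $\phi(v_j)=X_j$. By (5), the numbers
$$\beta_j:=\phi(e_j)=\phi(u_j)-\ell X_j=Y-\sum_{i<j}c_{ji}X_i-\ell X_j\tag{6}$$
are integers.

We claim that every $\beta_j$ is $0$ or $1$. The number $\phi(u_j)$ is a convex combination of $Y,\beta_1,\dots,\beta_{j-1}$, so by induction it lies in $[0,1]$. Then (6) gives $-1<\beta_j<2$, which proves the claim.

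It follows that $Z=\phi(z)$ lies in $[0,1]$. Also $Z\equiv qt\pmod1$ by (5). Choose $\beta\in\{0,1\}$ with $|Z-\beta|=\|qt\|$. The numbers $Y-\beta$ and $\beta_j-\beta$ are all nonnegative or all nonpositive, so
$$\delta>|Z-\beta|=z(0)\,|Y-\beta|+\sum_{j=1}^dz(j)\,|\beta_j-\beta|.$$
By condition 2, $\beta_j=\beta$ for every $j$.

Put $\tau=(Y-\beta)/\ell^d$. The coordinate sums of $v_j$ and $z$ now give $X_j=a_j\tau$ and $Z-\beta=q\tau$. Thus $\ell^d(t-\tau)=a_d(t-\tau)=0$ in $\mathbb T$. Since $a_d$ is coprime to $\ell$, we get $t=\tau$ in $\mathbb T$. Therefore $\|t\|\le|\tau|=\|qt\|/q$. ∎

Taking $c_{ji}=\ell-1$ for all $i<j$ recovers the Polak–Schrijver modulus, with $\delta=\ell^{-d}$. We next construct matrices for which $\log(1/\delta)=O(d^{1/s})$.

## 4. Proof of Theorem 1(a)

### 4.1. Percolation on a tree

Fix integers $1=m_0<m_1<\dots<m_s<m_{s+1}=\ell$. Take the rooted $h$-ary tree of depth $s$, with $h^s\ge d$. Number its first $d$ leaves $1,\dots,d$ from left to right, and ignore the other leaves. For $i<j$, set
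$$c_{ji}=m_k\quad\text{if the paths from the root to $i$ and to $j$ first differ at depth $k$.}\tag{7}$$
Matrices with such an ultrametric pattern are known to be related to potentials of Markov chains; see [DMS]. We give a direct argument with the bounds we need.

**Lemma 5.** For the matrix (7), $z(0)\ge1-1/m_1$. Moreover, $u_j(i)\ge\ell^{-2sh}$ for $0\le i<j\le d$, and $z(i)\ge\ell^{-2sh}$ for $0\le i\le d$.

*Proof.* For $0\le k\le s$, declare each vertex of depth $k$ open with probability $m_k/m_{k+1}$, all independently. Each vertex is closed with probability at least $1/\ell$. Call a leaf *wet* if every vertex on its path from the root is open, including both ends. Then
$$\mathbb P(i\text{ wet})=\frac1\ell,\qquad\mathbb P(i\text{ wet}\mid j\text{ wet})=\frac{c_{ji}}\ell\quad(i<j).$$
Let $W_k$ be the largest wet leaf among $1,\dots,k$, and let $W_k=0$ if there is none. Telescoping gives
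$$e_{W_k}=e_0-\sum_{i=1}^k\mathbf 1_{\{i\text{ wet}\}}\,(e_{W_{i-1}}-e_i).\tag{8}$$

Put $\tilde u_j=\mathbb E[e_{W_{j-1}}\mid j\text{ wet}]$, and let $i<j$. Given that $i$ is wet, $W_{i-1}$ depends only on vertices strictly to the left of the path to $i$. Whether $j$ is wet then depends only on vertices strictly to the right of that path. So the two are conditionally independent.

Taking expectations in (8), first conditionally on $j$ being wet and then unconditionally, gives
$$\tilde u_j=e_0-\sum_{i<j}\frac{c_{ji}}\ell(\tilde u_i-e_i),\qquad\mathbb E\,e_{W_d}=e_0-\sum_{i=1}^d\frac1\ell(\tilde u_i-e_i).$$
This is the recursion (4). Hence
$$u_j(i)=\mathbb P(W_{j-1}=i\mid j\text{ wet}),\qquad z(i)=\mathbb P(W_d=i).$$

If the root is closed, then $W_d=0$. So $z(0)\ge1-1/m_1\ge1/2$.

For $1\le i<j$, consider the event that the paths to $i$ and $j$ are open and all other children of vertices on these paths are closed. There are at most $2s(h-1)$ such children. On this event, $i$ and $j$ are the only wet leaves. Hence
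$$u_j(i)\ge\ell^{-1-2s(h-1)}\ge\ell^{-2sh}.$$
The same argument with a single path bounds $u_j(0)$ and $z(i)$. ∎

Let $\ell\ge5$ with $\ell\ne6$, and let $m$ attain the minimum defining $\gamma_\ell$. Let $m_1<\dots<m_s$ be the integers in $[m,\ell-1]$ coprime to $\ell$, and take $h=\lceil d^{1/s}\rceil$. By Lemma 5 and Proposition 4, for every $d\ge1$ there is a $(d,q,\delta)$-amplifier with
$$q\ge(1-1/m)\,\ell^d,\qquad\delta\ge\ell^{-4s\,d^{1/s}}.\tag{9}$$

### 4.2. The case $\ell=6$

Only one integer in $[2,5]$ is coprime to $6$, so we need a different matrix.

**Lemma 6.** For $\ell=6$ and every $d\ge1$, there is a $(d,q,\delta)$-amplifier with $q\ge6^d/2$ and $\delta\ge6^{-18\sqrt d}$.

*Proof.* Let $h=\lceil\sqrt d\,\rceil$. Split $1,\dots,d$ into consecutive runs by repeating the following pattern: one run of length $h$, then seven runs of length $1$. Stop at $d$, shortening the last run if necessary. There are at most $8h$ runs. For $i<j$, set
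$$c_{ji}=\begin{cases}5&\text{if $i$ and $j$ are in the same run},\\ 1&\text{if they are in consecutive runs},\\ 2&\text{otherwise}.\end{cases}$$
Condition 3 of Proposition 4 holds because $c_{j,j-1}\in\{1,5\}$.

To a run $\{a,\dots,b\}$ attach the vectors $u=u_a$ and $w=e_0-2\sum_{i<a}v_i$. For the first run, $u=w=e_0$. By (4), the partial sums $\sigma_j=\sum_{i=a}^jv_i$ satisfy $\sigma_j=(\sigma_{j-1}+u-e_j)/6$ for $a\le j\le b$. Hence
$$\sigma_b=\theta u-p,\qquad\text{where}\quad\theta=\frac{1-6^{-(b-a+1)}}5,\qquad p=\sum_{j=a}^b6^{j-b-1}e_j.$$
The vectors attached to the next run are
$$u'=w-\sigma_b=w-\theta u+p,\qquad w'=w-2\sigma_b=w-2\theta u+2p.$$

Suppose that $0\le u\le\lambda w$ with $0<\lambda\le2$. We have $\theta<1/5$ and
$$(1-\theta\lambda)(w-2\theta u)-(1-2\theta\lambda)(w-\theta u)=\theta(\lambda w-u)\ge0.$$
It follows that
$$w'\ge\frac w5+2p,\qquad0\le u'\le\frac{1-\theta\lambda}{1-2\theta\lambda}\,w'.\tag{10}$$

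We check that $\lambda\le2$ can be maintained. Suppose $\lambda=8/5$ is valid at the start of the pattern, as it is initially. By (10), $\lambda=17/9$ is valid after the first run of the pattern. A run of length $1$ has $\theta=1/6$ and replaces $\lambda$ by $T(\lambda)=(6-\lambda)/(6-2\lambda)$. This map preserves $(3/2,2)$ and satisfies
$$\frac{T(\lambda)-3/2}{2-T(\lambda)}=\frac23\cdot\frac{\lambda-3/2}{2-\lambda}.$$
The increasing function $(\lambda-3/2)/(2-\lambda)$ equals $7/2$ at $17/9$ and $1/4$ at $8/5$. Since $(2/3)^7\cdot7/2<1/4$, the value $8/5$ is valid again after the seven short runs.

So (10) applies to every run, and the first vector $u_a$ of each run is nonnegative. Within a run, $u_{j+1}=(u_j+5e_j)/6$. Thus all $u_j$ are nonnegative.

Finally, $z=(e_0+w')/2$, where $w'\ge0$ is produced by the last run. By (10), $z(0)\ge1/2$, and for $j\ge1$,
$$z(j)\ge6^{-h}5^{-8h}\ge6^{-18\sqrt d}.$$
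Proposition 4 now applies. ∎

### 4.3. Iteration

Fix $\ell\ge5$. By (9) and Lemma 6, there are constants $s\ge2$, $K\ge1$ and $\kappa$, with $\log(1/\kappa)/\log s=\gamma_\ell$, such that every $d\ge1$ admits an amplifier with
$$q\ge\kappa\ell^d,\qquad\delta\ge2^{-Kd^{1/s}}.$$

For large $n$, take $k=\lceil Kn^{1/s}\rceil<n$ and $d=n-k$. By (3), $r(k)<2^{-k}\le\delta$. Lemma 3 gives $g(n)\le g(k)/\kappa$.

With $c=\frac s{s-1}\log(2K)$, we have $\log k-c\le(\log n-c)/s$. So at most $\log_s\log n+O(1)$ steps $n\mapsto k$ bring $n$ below a constant depending only on $\ell$. Therefore
$$g(n)\le C_\ell\,\kappa^{-\log_s\log n}=C_\ell\,(\log n)^{\gamma_\ell}.$$
Together with (2), this proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)

In this section $\ell=4$. We couple two geometric progressions, using the digit observation of [GM] and [ZZZZ] in the following form.

Let $N=4^h$ with $h\ge1$, and suppose that $\|4^j\tau\|<1/4$ for $0\le j<h$. Let $T\in(-1/4,1/4)$ represent $\tau$, and put $Y=\operatorname{sgn}(T)\,\{N|T|\}$, where braces denote the fractional part. The first $h$ base-four digits of $|T|$ are $0$ or $3$, so $3$ divides $\lfloor N|T|\rfloor$. Hence
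$$|T|<\tfrac14,\qquad|Y|<1,\qquad TY\ge0,\tag{11}$$
and
$$NT-Y\in3\mathbb Z,\qquad\text{with }Y=NT\text{ whenever }N|T|<1.\tag{12}$$

**Proposition 7.** For every $d\ge2$ there is a $(d,q,\delta)$-amplifier with $q\ge\frac59\,4^d$ and $\delta\ge4^{-d/3-4}$.

*Proof.* Let $h_1=\lceil d/3\rceil$, $h_2=d-h_1$, $P=4^{h_1}$ and $Q=4^{h_2}$. Then $P,Q\ge4$ and $Q\le P^2$. Define the integers
$$c=\frac{5Q+1}3,\qquad q=\frac{P-1}3\,c+\frac{2Q+1}3=\frac{5PQ+P+Q+2}9.$$
They satisfy
$$(2P+1)c-(Q-1)=6q,\qquad(P-1)c+(2Q+1)=3q.\tag{13}$$
Take
$$D=\{c\,4^j:0\le j<h_1\}\cup\{4^j:0\le j<h_2\},\qquad\delta=\frac1{64P}.$$
The stated bounds on $q$ and $\delta$ hold.

Let $t\in B(D)$, and suppose that $qt$ has a real representative $Z$ with $|Z|<\delta$. Let $(T_1,Y_1)$ and $(T_2,Y_2)$ be the pairs attached above to $(\tau,N)=(ct,P)$ and $(t,Q)$.

Each of $2P+1$, $P-1$, $2Q+1$ and $Q-1$ is divisible by $3$. So (12) and (13) give the following congruences modulo $3\mathbb Z$:
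$$2Y_1+T_1-Y_2+T_2\equiv6Z,\qquad Y_1-T_1+2Y_2+T_2\equiv3Z.$$
In terms of the complex numbers $Y=Y_1+iY_2$ and $T=T_1+iT_2$, they say that
$$L:=(2+i)Y+(1-i)T=3(2+i)Z+3\omega\qquad\text{for some }\omega\in\mathbb Z[i].\tag{14}$$

*Step 1: $\omega=0$.* We have $|L-3\omega|<3\sqrt5/256<1/20$, and $|L|<\sqrt{10}+1/2$ by (11). Hence $|\omega|<\sqrt2$, so $\omega$ is zero or a unit.

Suppose that $\omega$ is a unit. Multiplying both $Y$ and $T$ by $\bar\omega$ preserves the conditions (11) on the two coordinate pairs. It is therefore enough to show that (11) is incompatible with $|L-3|<1/20$.

Assume both hold. Since $2Y_1+T_1<9/4$, the real part of $L$ gives $T_2-Y_2>7/10$. By (11), this forces $Y_2<0$, then $T_2\le0$, and then $Y_2<-7/10$. Also $|Y_1-T_1|<1$ by (11). Thus
$$\operatorname{Im}L=(Y_1-T_1)+2Y_2+T_2<1-\tfrac75=-\tfrac25,$$
a contradiction.

*Step 2: $Z=qT_2$.* Multiplying (14) by $2-i$ gives
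$$5Y_1=15Z-T_1-3T_2,\qquad5Y_2=3T_1-T_2.\tag{15}$$
By (11),
$$0\le5(T_1Y_1+T_2Y_2)=15ZT_1-T_1^2-T_2^2.$$
So $|T_1|\le15|Z|<1/P$, and (12) gives $Y_1=PT_1$.

Similarly, $0\le5T_2Y_2=3T_1T_2-T_2^2$ gives $|T_2|\le3|T_1|$. The first equation in (15) now yields
$$(5P+1)|T_1|\le15|Z|+9|T_1|.$$
Since $5P-8\ge3P$, we get $|T_1|\le5|Z|/P$. Hence
$$|T_2|\le15|Z|/P<P^{-2}\le1/Q,$$
and (12) gives $Y_2=QT_2$.

The second equation in (15) now reads $T_1=cT_2$. The imaginary part of (14), together with (13), gives
$$3Z=(P-1)T_1+(2Q+1)T_2=3qT_2.$$
Thus $\|t\|=|T_2|=\|qt\|/q$. ∎

By Lemma 3 and Proposition 7,
$$g(n)\le\tfrac95\,g(k)\qquad\text{whenever }k\le n-2\text{ and }r(k)<4^{-(n-k)/3-4}.\tag{16}$$

First take $k=\lceil n/2\rceil$. By (3), the condition in (16) holds for $n\ge48$. Iterating gives $g(n)=O(n)$.

Now take $k=\lceil n/4+\sqrt n\,\rceil$. We have $r(k)=O(k\,4^{-k})$ and $k-(n-k)/3\ge\frac43\sqrt n$, so the condition in (16) holds for all large $n$. Moreover, $\sqrt k-2\le(\sqrt n-2)/2$. So at most $\log_4n+O(1)$ steps $n\mapsto k$ bring $n$ below an absolute constant. Therefore
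$$g(n)\le C\,(9/5)^{\log_4n}=C\,n^{\log_4(9/5)}.$$
Together with (2), this proves Theorem 1(b). ∎

## 6. Proof of Theorem 2

### 6.1. Part (a)

We use a positive definite minorant. Becker used this method to prove $F(n)\ge4^{-n}$ for $x=4$, as reported in [ZZZZ]. Optimizing the minorant is Turán's extremal problem on the circle [GoM, I]. An explicit function suffices here.

Put
$$\Phi(\xi)=\left(\frac{\sin(\pi\xi/x)}{(\pi\xi/x)(1-\xi^2/x^2)}\right)^2\left(1-\frac{\xi^2}{\ell^2}\right)\left(1-\frac{\xi^2}{(\ell+1)^2}\right).$$
This is an even entire function of exponential type $2\pi\rho$, and it is $O(\xi^{-2})$ on $\mathbb R$. It satisfies $\Phi(0)=1$ and $\Phi(k)\ge0$ for every integer $k$.

By the Paley–Wiener theorem, $\psi(t)=\int\Phi(\xi)e^{2\pi it\xi}\,d\xi$ is real and continuous, and vanishes for $|t|\ge\rho$. We have $\Phi(kx)=0$ for integers $|k|\ge2$, and
$$\Phi(\pm x)=\frac14\left(1-\frac{x^2}{\ell^2}\right)\left(1-\frac{x^2}{(\ell+1)^2}\right).$$
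Poisson summation over $\rho\mathbb Z$ gives
$$\psi(0)=x\sum_{k\in\mathbb Z}\Phi(kx)=x\,(1+2\Phi(x))=U(x).$$

The periodization
$$\Psi(t)=\sum_{j\in\mathbb Z}\psi(t+j)=\sum_{k\in\mathbb Z}\Phi(k)e^{2\pi ikt}$$
has nonnegative, summable Fourier coefficients and mean $1$. It vanishes for $\|t\|\ge\rho$, and $|\Psi|\le\Psi(0)=U(x)$. For $|A|=n$, expanding the product in Fourier series gives
$$1\le\int_{\mathbb T}\prod_{a\in A}\Psi(at)\,dt\le U(x)^n\,\mu(B(A)).$$
So $F(n)\ge U(x)^{-n}$ and $R(x)<x$. For integers $x$, $R(x)=x$ by [GM]. ∎

### 6.2. Part (b)

*Upper bound.* Let $|A|=n$. Choose a maximal set $S\subset\mathbb T$ whose nonzero differences lie outside $B(A)$. The map $t\mapsto(at)_{a\in A}$ sends $S$ injectively to a $\rho$-separated subset of $\mathbb T^n$, so $|S|\le\Theta(x)^n$. By maximality, $S+B(A)=\mathbb T$. Hence $\mu(B(A))\ge\Theta(x)^{-n}$.

*Lower bound.* Let $G\subset\mathbb T^d$ be a nontrivial finite subgroup with $\Delta(G)>\rho$. We show that $R(x)\ge|G|^{1/d}$.

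Choose a triangular basis, with positive diagonal, of the annihilator of $G$ in $\mathbb Z^d$. Let $M$ be the matrix with these rows. Then $G$ is the kernel of $M$ on $\mathbb T^d$, and $\det M=|G|$. The eigenvalues of $M^{-1}$ lie in $(0,1]$. So there is a constant $K$ such that $M^{-j}$ has operator norm at most $Kj^d$ in the sup norm, for all $j\ge1$.

Given $J\ge2$, choose a positive integer $H=O(\log J)$ with $KJ^d2^{-H}<\Delta(G)-\rho$. Consider the $d(J+H)$ nontrivial characters of $\mathbb T^d$ given by the rows of
$$M^j\quad(0\le j<J)\qquad\text{and}\qquad2^iM^J\quad(0\le i<H).$$
Suppose that all of them have norm less than $\rho$ at $\mathbf t\in\mathbb T^d$. By (3), $M^J\mathbf t$ has a real lift $\mathbf y$ with $|\mathbf y|_\infty<2^{-H}$.

We claim that $M^j\mathbf t\equiv M^{j-J}\mathbf y\pmod{\mathbb Z^d}$ for $j=J,J-1,\dots,0$. If this holds for $j+1$, then $M^j\mathbf t-M^{j-J}\mathbf y$ lies in $G$. Its norm is less than $\rho+KJ^d2^{-H}<\Delta(G)$, so it is zero. This proves the claim.

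Taking $j=0$, we see that $\mathbf t$ lies in the image $E\subset\mathbb T^d$ of $M^{-J}[-1/2,1/2]^d$. This set is closed and has measure at most $|G|^{-J}$.

Now restrict the characters to the curve $t\mapsto(t,Nt,\dots,N^{d-1}t)$. Each fixed nontrivial character becomes a nonzero integer frequency for all large $N$. In particular, the images of $\mu$ under these maps converge weakly to Haar measure as $N\to\infty$. Since $E$ is closed, the measures of its preimages have limit superior at most $|G|^{-J}$. Hence
$$b(d(J+H))\le|G|^{-J}.$$
Letting $J\to\infty$ gives $R(x)\ge|G|^{1/d}$.

Finally, Buys, Polak and Zuiddam [BPZ] proved that $y-\Theta_{\rm grp}(y)\to0$ as $y\to\infty$ through the reals. Since $\Theta_{\rm grp}(x-1/x)\le R(x)\le x$, it follows that $x-R(x)\to0$. ∎

### 6.3. Part (c)

Let $\ell\ge4$. Apply Lemma 5 with $s=\ell-2$, $m_k=k+1$ and $d=h^s$. No coprimality is needed here. Put $\delta=\ell^{-2sh}$ and $\eta=\delta^2/4$, and let
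$$G=\Big\{X\in\mathbb T^d:\ \ell X_j+\sum_{i<j}c_{ji}X_i=\sum_{i=1}^dX_i\ \text{ for }1\le j\le d\Big\}.$$
By (4), $(\ell I+C)^{-1}\mathbf 1=(v_j(0))_{j}$. The matrix determinant lemma gives
$$|G|=\det(\ell I+C-\mathbf 1\mathbf 1^{\mathsf T})=\ell^dz(0)\ge\ell^d/2.$$

We show that $\Delta(G)>(1+\eta)/\ell$. Suppose that $X\in G$ has a real lift with $|X_j|\le(1+\eta)/\ell$ for all $j$. Choose $Y\equiv\sum_jX_j\pmod1$ with $|Y|\le1/2$, and define $\phi$ and $\beta_j$ as in (6). Then all $\beta_j$ are integers, and so is $\phi(z)$. Since $|\beta_j-\phi(u_j)|\le1+\eta$,
$$\eta<\phi(u_j)<1-\eta\quad\Longrightarrow\quad\beta_j\in\{0,1\}.\tag{17}$$
We may replace $(X,Y)$ by $(-X,-Y)$, which changes the sign of $\phi$.

Suppose first that $|Y|\ge\delta/2$. We may assume $Y>0$. If $\beta_1,\dots,\beta_{j-1}\in\{0,1\}$, then $u_j(0)\ge\delta$ gives $\phi(u_j)\in[\delta^2/2,\,1-\delta/2]$. By (17) and induction, all $\beta_j$ lie in $\{0,1\}$. Then $\phi(z)$ lies in the same interval, which contains no integer. So $|Y|<\delta/2$.

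Suppose next that some $\beta_k$ is nonzero, and take the least such $k$. Then $|\beta_k|\le|Y|+1+\eta<2$, so we may assume $\beta_k=1$. If $j>k$ and $\beta_1,\dots,\beta_{j-1}\in\{0,1\}$, then
$$\delta/2\le u_j(k)-|Y|\le\phi(u_j)\le1-u_j(0)(1-Y)\le1-\delta/2.$$
By (17) and induction, all $\beta_j$ again lie in $\{0,1\}$. The same bounds then hold for $\phi(z)$, which is impossible.

So all $\beta_j$ vanish. The integer $\phi(z)=z(0)Y$ must then be zero. Thus $Y=0$, $\phi=0$ and $X=0$. This proves the bound on $\Delta(G)$.

If $0<\varepsilon\le\eta$, then $(1+\eta)/\ell\ge1/(\ell-\varepsilon)$. Hence $\Theta(\ell-\varepsilon)$ is at least
$$|G|^{1/d}\ge\ell\,2^{-1/d}\ge\ell-\ell\,h^{-(\ell-2)}.$$
For $\ell\ge5$, part (b) gives the same bound for $R(\ell-\varepsilon)$.

For small $\varepsilon$, take the largest $h$ with $\ell^{-4sh}/4\ge\varepsilon$. Then $h$ is at least a constant depending on $\ell$ times $\log(1/\varepsilon)$, which gives (c). The remaining values $\varepsilon\le1/2$ are covered by enlarging $C_\ell$. ∎

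## 7. What remains open

We do not decide whether $\ell^nF(n)$ is bounded [GM, Question 6.2], and for $\ell=4$ our loss is still a power of $n$. The construction of Section 4.1 does not apply there because condition 3 of Proposition 4 excludes the level $m_1=2$. The exact value of $R(x)$ for non-integer $x$ also remains unknown.
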